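\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{convention}[thm]{Convention}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\height}{ht}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{Recognizing empty simplices is $\mathsf{coNP}$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice simplex is empty if its vertices are its only lattice points. Seb\H{o} asked in 1999 whether emptiness admits a good characterization. We show that it does not, unless $\NP=\coNP$: deciding emptiness is $\coNP$-complete. It is even $\NP$-hard to distinguish a non-empty $d$-simplex from one whose first $d^{1/4-\varepsilon}$ dilates contain no lattice points besides sums of vertices. The proof builds the simplices from linear codes over finite cyclic rings. As a consequence, it is $\coNP$-complete to decide whether an isolated cyclic quotient singularity is terminal.
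\end{abstract}

\maketitle

\section{Introduction}

\subsection{Empty simplices}
Let $\Delta=\conv(v_0,\ldots,v_d)\subseteq\rr^d$ be a $d$-dimensional simplex with vertices in $\zz^d$. It is called \textit{empty} if $\Delta\cap\zz^d=\{v_0,\ldots,v_d\}$. Every lattice polytope can be triangulated into empty simplices, and in toric geometry they describe the Gorenstein terminal abelian quotient singularities.

Emptiness can be read from the $h^*$-polynomial, which is defined by
\[ 1+\sum_{j\geq1}|j\Delta\cap\zz^d|\,t^j=\frac{h^*(\Delta,t)}{(1-t)^{d+1}},\qquad h^*(\Delta,t)=\sum_j h^*_jt^j. \]
Indeed, $h_1^*$ is the number of lattice points of $\Delta$ other than the vertices. We will work with the following refinement.

\begin{dfn}
The \textit{minimal height} $\mu(\Delta)$ is the smallest $j\geq1$ with $h^*_j\neq0$. If $\Delta$ is unimodular, we set $\mu(\Delta)=\infty$.
\end{dfn}

Equivalently, $\mu(\Delta)$ is the smallest $j$ for which $j\Delta$ contains a lattice point that is not a sum of $j$ vertices. So $\Delta$ is empty exactly when $\mu(\Delta)>1$.

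Empty triangles are unimodular. Empty tetrahedra were described by White \cite{White}, and the classification in dimension four was completed by Iglesias-Vali\~no and Santos \cite{IS}. In higher dimensions the research has concentrated on particular invariants. The lattice width was studied in \cite{Sebo,HZ,DKNS}. The rank of the \textit{quotient group} $\zz^{d+1}/\langle(v_0,1),\ldots,(v_d,1)\rangle$ was studied in \cite{AS}.

\subsection{The recognition problem}
In a fixed dimension emptiness can be tested in polynomial time, for instance by counting lattice points \cite{Barvinok}. From now on the dimension is part of the input, and a simplex is given by the binary coordinates of its vertices. A simplex that is not empty has a short certificate, namely an additional lattice point. Hence emptiness belongs to $\coNP$. Seb\H{o} \cite{Sebo} asked about certificates for the opposite answer.

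\begin{question}[Seb\H{o}]\label{q:sebo}
Does emptiness of lattice simplices have a good characterization, that is, does it also belong to $\NP$?
\end{question}

In the same paper he gave a polynomial algorithm for the special family of knapsack simplices, and he proved that recognizing simplices of width one is $\NP$-complete. To our knowledge, Question \ref{q:sebo} has remained open since then.

It is classical that finding a lattice point in a \textit{rational} simplex is $\NP$-hard, since this contains the knapsack problem. That does not answer the question. Clearing the denominators of the vertices creates many new lattice points, and they have nothing to do with the original instance.

We take the point of view that Kurylenko \cite{Kur} used to classify thin simplices, building on the work of Batyrev and Hofscheier \cite{BH}. A lattice simplex is replaced by a linear code over $\zz_N$, and a condition on the simplex becomes a condition on the words of the code. Thinness forbids words without zero entries. Emptiness forbids words whose entries add up to $N$. The advantage is that a code can be prescribed by any system of linear congruences, and the vertices of the resulting simplex are automatically lattice points. What remains is to find congruences whose small solutions encode the satisfying assignments of a Boolean formula.

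\subsection{Main result}
The following theorem is proved in Section \ref{sect:hard}. Recall that a lattice simplex is \textit{spanning} if its lattice points generate $\zz^d$ affinely, and \textit{hollow} if it has no interior lattice point.

\begin{thm}\label{thm:main}
Fix $0<\varepsilon<1/4$. For each class of lattice $d$-simplices in Table \ref{table:classes} it is $\NP$-hard to distinguish between the cases
\[ \mu(\Delta)=1\qquad\text{and}\qquad\mu(\Delta)>d^{1/4-\varepsilon}. \]
In Classes 2 and 3 we may assume in addition that $\Delta$ is spanning in the first case.
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Class & Quotient group & Further property & Reduction\\
\hline
1 & $\zz_q^{\rho}$, $q\leq d$ prime & vertices in $\{0,\ldots,d\}^d$ & deterministic\\
\hline
2 & $\zz_N$, $N$ a power of $2$ & unimodular facets & deterministic\\
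\hline
3 & $\zz_N$, $N$ prime & unimodular facets & zero-error randomized\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The classes of simplices in Theorem \ref{thm:main}.}
\label{table:classes}
\end{table}

In Class 3 randomness is needed only to find one large prime. For comparison with the size of the gap, every non-unimodular simplex satisfies $\mu(\Delta)\leq(d+1)/2$.

The theorem answers Question \ref{q:sebo} in the negative, unless $\NP=\coNP$.

\begin{cor}\label{cor:empty}
Deciding whether a lattice simplex is empty is $\coNP$-complete. For every fixed $\delta>0$ this remains true for $d$-simplices with vertices in $[0,d^\delta]^d$.
\end{cor}

The bound on the coordinates cannot be lowered much. If they are at most polylogarithmic in $d$, then emptiness can be decided in quasi-polynomial time, see Proposition \ref{prop:small}.

\subsection{Consequences and questions}
Theorem \ref{thm:main} also applies to other standard properties of a simplex. The \textit{codegree} of $\Delta$ is the smallest $j$ such that $j\Delta$ has an interior lattice point.

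\begin{cor}\label{cor:other}
For lattice $d$-simplices, deciding hollowness is $\coNP$-complete and deciding the spanning property is $\NP$-hard. For every fixed $0<\varepsilon<1/4$ it is $\NP$-hard to approximate the codegree within the factor $d^{1/4-\varepsilon}$.
\end{cor}

Now let $a_0,\ldots,a_d$ be coprime to $N$, and consider the isolated cyclic quotient singularity of type $\frac1N(a_0,\ldots,a_d)$. Writing $\{x\}$ for the fractional part, its \textit{ages} are the numbers
\[ \sum_{i=0}^d\Big\{\frac{sa_i}{N}\Big\},\qquad s=1,\ldots,N-1. \]
By the Reid--Tai criterion \cite{Reid}, the singularity is canonical if and only if all ages are at least $1$, and terminal if and only if all ages exceed $1$. It is Gorenstein if and only if $N$ divides $\sum a_i$. Its minimal log discrepancy at the origin is the smallest age, see \cite{Borisov}. The criterion involves $N-1$ inequalities, which is exponentially many in the size of the input. It turns out that there is no efficient substitute, unless $\mathsf{P}=\NP$.

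\begin{cor}\label{cor:sing}
For isolated cyclic quotient singularities, given by $N$ and the weights in binary, both being canonical and being terminal are $\coNP$-complete properties. Terminality remains $\coNP$-complete in the Gorenstein case. For every fixed $0<\varepsilon<1/4$ it is $\NP$-hard to approximate the minimal log discrepancy in dimension $d+1$ within the factor $d^{1/4-\varepsilon}$.
\end{cor}

The exponent $1/4$ comes from the size of our construction, and we have no reason to consider it optimal.

\begin{question}
Does Theorem \ref{thm:main} hold with $d^{1-\varepsilon}$ in place of $d^{1/4-\varepsilon}$?
\end{question}

\begin{question}
Is there a deterministic reduction to simplices of prime normalized volume?
\end{question}

\subsection{Structure of the paper}
Section \ref{sect:codes} recalls the dictionary between simplices and codes and makes one direction of it explicit. It also treats simplices with small coordinates. In Section \ref{sect:hard} we attach a code over a prime field to a Boolean formula, turn it into a code with a single generator, and deduce the results stated above.

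\section{Lattice simplices and their codes}\label{sect:codes}

\subsection{Words and heights}
A \textit{linear code} of length $\ell$ over $\zz_N$ is a subgroup of $\zz_N^\ell$, and its elements are called \textit{words}.

\begin{convention}
Whenever a residue modulo $N$ is used as an integer, we take its representative in $\{0,\ldots,N-1\}$. In particular, for a word $c$ we denote by $|c|=\sum_ic_i$ the sum of these representatives in $\zz$.
\end{convention}

For a lattice simplex $\Delta=\conv(v_0,\ldots,v_d)$ consider
\[ \Lambda_\Delta=\Big\{x\in[0,1)^{d+1}\;:\;\sum_{i=0}^dx_i(v_i,1)\in\zz^{d+1}\Big\}. \]
With addition modulo $1$, this set is isomorphic to the quotient group of $\Delta$. If $N$ annihilates this group, then $C_\Delta=N\Lambda_\Delta$ is a linear code of length $d+1$ over $\zz_N$. For each of its words $|c|$ is divisible by $N$, and the \textit{height} of $c$ is $\height(c)=|c|/N$. We need three standard facts, see \cite{BH} and \cite[Section 2]{Kur}.
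\begin{enumerate}[(F1)]
\item We have $h^*(\Delta,t)=\sum_{c\in C_\Delta}t^{\height(c)}$. The words of height one, divided by $N$, are the barycentric coordinates of the lattice points of $\Delta$ other than the vertices.
\item The facet opposite to $v_i$ is unimodular if and only if every non-zero word has $c_i\neq0$.
\item The simplex $\Delta$ is spanning if and only if $C_\Delta$ is generated by its words of height one.
\end{enumerate}
By (F1), $\mu(\Delta)$ is the smallest height of a non-zero word. The bound $\mu(\Delta)\leq(d+1)/2$ follows from $\height(c)+\height(-c)\leq d+1$.

\subsection{From linear codes to simplices}
For a reduction we have to compute the vertices from the code. Let $C\subseteq\zz_N^d$ be generated by the rows of a matrix $(I_\rho\mid A)$, where $A=(A_{ji})$ is indexed by $1\leq j\leq\rho<i\leq d$. Let $A'_{ji}\in\{0,\ldots,N-1\}$ represent $-A_{ji}$. Define $\Delta(C)$ to be the simplex with vertices
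\[ v_0=0,\qquad v_j=Ne_j+\sum_{i>\rho}A'_{ji}e_i\quad(1\leq j\leq\rho),\qquad v_i=e_i\quad(i>\rho). \]
All its coordinates lie in $\{0,\ldots,N\}$.

\begin{lem}\label{lem:simplex}
The code of $\Delta(C)$ consists of the words $(c_0,c)$ with $c\in C$ and $c_0\equiv-|c|\pmod N$. In particular, the quotient group of $\Delta(C)$ is isomorphic to $C$, and
\[ \mu(\Delta(C))=\min_{c\in C\setminus\{0\}}\Big\lceil\frac{|c|}{N}\Big\rceil. \]
\end{lem}

\begin{proof}
The first $\rho$ coordinates of $\sum x_iv_i$ are integers if and only if $Nx_j\in\zz$ for all $j\leq\rho$. In that case the coordinate with index $i>\rho$ is an integer if and only if $x_i\equiv\sum_jA_{ji}x_j\pmod1$. Together these conditions say that $N(x_1,\ldots,x_d)\in C$. The remaining condition $\sum x_i\in\zz$ determines $x_0$, and then $\sum_{i=0}^dx_i=\lceil x_1+\ldots+x_d\rceil$.
\end{proof}

\begin{ex}
Let $C\subseteq\zz_7^2$ be generated by $(1,2)$. Then $\Delta(C)$ is the triangle with vertices $(0,0)$, $(7,5)$, $(0,1)$, and its code is generated by $(4,1,2)$. This word has height one and gives the lattice point $\frac17(7,5)+\frac27(0,1)=(1,1)$.

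Now let $C\subseteq\zz_N^3$ be generated by $(1,-1,a)$ with $a$ coprime to $N$. The first two entries of any non-zero word add up to $N$, and the third one is positive. Hence $\mu(\Delta(C))=2$, and we recover White's empty tetrahedra.
\end{ex}

\subsection{Simplices with small coordinates}
The next statement complements Corollary \ref{cor:empty}. It is an instance of the well-known sampling proof of the approximate Carath\'eodory theorem, see for example \cite{Barman}.

\begin{prop}\label{prop:small}
Emptiness of a $d$-simplex with vertices in $\{0,\ldots,L\}^d$ can be decided in time $(d+1)^{O(L^2\log(2d))}$.
\end{prop}

\begin{proof}
Let $s$ be the smallest integer larger than $2L^2\ln(2d)$, and let $z=\sum x_iv_i$ be a lattice point of $\Delta$. Draw $s$ vertices independently, taking $v_i$ with probability $x_i$. By Hoeffding's inequality \cite{Hoeffding}, a given coordinate of their average differs from that of $z$ by at least $1/2$ with probability at most $2\exp(-s/(2L^2))<1/d$. Therefore $z$ is obtained by rounding the average of some $s$ vertices. It is enough to list all $(d+1)^s$ averages, round them, and check whether one of the results lies in $\Delta$ without being a vertex.
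\end{proof}

\section{Construction of hard simplices}\label{sect:hard}

\subsection{General strategy}
We reduce from 3-SAT. Throughout this section $\varphi$ is a formula with $n\geq3$ variables and $m\geq1$ clauses, each involving three distinct variables. We also fix an integer $k\geq2$, which will be the size of the gap.

The first step produces a code over a prime field that has a small non-zero word exactly when $\varphi$ is satisfiable. It is carried out in Subsection \ref{subsec:field}.

\begin{prop}\label{prop:field}
In time polynomial in $n,m,k$ one can compute a prime $q$ and a basis of a code $C\subseteq\zz_q^\ell$ of dimension $\rho$, such that
\[ 16k^2mn\leq q\leq32k^2mn,\qquad q\leq\ell\leq2q^2,\qquad k(\rho+1)\leq2q^2, \]
and the following holds.
\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then some $c\in C$ has $c_1=1$ and $|c|\leq3q/4$.
\item If $\varphi$ is not satisfiable, then every non-zero $c\in C$ has $|c|\geq kq$.
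\end{enumerate}
\end{prop}

The second step imitates this code by the multiples of a single word with a much larger modulus. It is carried out in Subsection \ref{subsec:cyclic}.

\begin{prop}\label{prop:cyclic}
In time polynomial in $n,m,k$ one can compute an integer $d=O(q^2\log q)$ and a power of two $N_0$ with the following property. Suppose that $N\geq N_0$ is a prime or a power of two. Then in time polynomial in $n,m,k,\log N$ one can compute integers $a_1=1,a_2,\ldots,a_d$, such that these integers and their sum are coprime to $N$, and the function
\[ S(s)=\sum_{i=1}^d\Big\{\frac{sa_i}{N}\Big\} \]
satisfies the following.
\begin{enumerate}[(a)]
\item If $\varphi$ is satisfiable, then $S(s)<1$ for some $s$ coprime to $N$.
\item If $\varphi$ is not satisfiable, then $S(s)\geq k$ for all $s=1,\ldots,N-1$.
\end{enumerate}
\end{prop}

Let us explain how the two propositions give the results of the introduction.

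\begin{proof}[Proof of Theorem \ref{thm:main}]
For Class 1 take the code $C$ from Proposition \ref{prop:field}. After Gaussian elimination and a permutation of coordinates it has a generating matrix $(I_\rho\mid A)$. The simplex $\Delta(C)$ has dimension $d=\ell\geq q$, coordinates in $\{0,\ldots,q\}$ and quotient group $\zz_q^\rho$.

For Classes 2 and 3 take the code $C\subseteq\zz_N^d$ generated by the word $(1,a_2,\ldots,a_d)$ from Proposition \ref{prop:cyclic}. In Class 2 we use $N=N_0$. In Class 3 we sample integers from $[N_0,2N_0]$ and test them for primality \cite{AKS} until we find a prime $N$. This takes expected polynomial time. By Lemma \ref{lem:simplex} the code of $\Delta(C)$ is generated by
\[ (a_0,a_1,\ldots,a_d),\qquad a_0=-(a_1+\ldots+a_d). \]
All these entries are units modulo $N$, so the facets are unimodular by (F2).

In each class Lemma \ref{lem:simplex} shows that $\mu(\Delta(C))=1$ if $\varphi$ is satisfiable, and that $\mu(\Delta(C))\geq k$ otherwise. In Classes 2 and 3 the word of height one generates the code, since $s$ is coprime to $N$. Hence the simplex is spanning by (F3).

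It remains to choose $k$. In all cases $d=O(k^4m^2n^2\log(kmn))$, so $d\leq\kappa^3k^{4+\varepsilon}(mn)^3$ for some positive integer $\kappa$ depending only on $\varepsilon$. Put $k=(\kappa mn)^{\lceil1/\varepsilon\rceil}$, which is polynomial in the size of $\varphi$. Then $d\leq k^{4+4\varepsilon}$, and therefore
\[ d^{1/4-\varepsilon}\leq k^{(1+\varepsilon)(1-4\varepsilon)}<k.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:empty}]
We have seen that emptiness is in $\coNP$, and it is $\coNP$-hard by Theorem \ref{thm:main} for Class 1. Passing from $\Delta$ to the lattice pyramid $\conv(\Delta\times\{0\},e_{d+1})$ changes neither the emptiness nor the largest coordinate. Repeating this until the dimension reaches $d^{\lceil1/\delta\rceil}$ gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
Hollowness is in $\coNP$, because an interior lattice point is a certificate against it. Let $\Delta$ belong to Class 2. By (F2) its non-zero words have no zero entry. Hence $\Delta$ is hollow if and only if it is empty. Moreover, a non-zero word of height $j$ gives an interior lattice point of $j\Delta$, while for $j<\mu(\Delta)\leq d$ the lattice points of $j\Delta$ are sums of $j$ vertices and lie on the boundary. So the codegree equals $\mu(\Delta)$. Finally, if $\mu(\Delta)>1$, then $\Delta$ is not spanning by (F3), since its code is non-zero. All three claims now follow from Theorem \ref{thm:main}.
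\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
A value of $s$ violating the Reid--Tai criterion is a short certificate, so both properties are in $\coNP$. Use the integers $a_0,\ldots,a_d$ and $N=N_0$ from the proof of Theorem \ref{thm:main}. The singularity $\frac1N(a_0,\ldots,a_d)$ is isolated and Gorenstein, and its ages are the heights of the non-zero words of $\Delta(C)$. So its minimal log discrepancy is $\mu(\Delta(C))$, which proves the claims about terminality and approximation. The ages of the isolated singularity $\frac1N(a_1,\ldots,a_d)$ are the numbers $S(s)$. By Proposition \ref{prop:cyclic} it is canonical if and only if $\varphi$ is not satisfiable.
\end{proof}

\subsection{A code over a prime field}\label{subsec:field}
In this subsection we prove Proposition \ref{prop:field}. The entries of a small word will count how often each clause uses each of its satisfying assignments. The difficulty is that a mixture of several assignments for each clause may be consistent on every variable even if $\varphi$ is not satisfiable. To exclude such mixtures, we let each assignment carry the table of values of an interpolating polynomial, and we impose Reed--Solomon conditions on the power sums of these values. This device is adapted from the proof of polynomial-factor hardness for the closest vector problem in \cite{OpenAI}. We use no result from there. In our setting the entries are multiplicities, so the argument needs only Newton's identities and unique factorization.

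\textbf{The code.} Find a prime $q$ between $16k^2mn$ and $32k^2mn$ by trial division. Put
\[ R=4kn,\qquad U=\{1,\ldots,R\}\subseteq\zz_q, \]
and note that $kmR\leq q/4$. We identify the variables of $\varphi$ with the elements $1,\ldots,n$ of $U$. For a clause $D$ we write $i\in D$ if the variable $i$ occurs in it. We denote by $\mathcal{B}_D$ the set of the seven assignments $\beta$ of its three variables that satisfy $D$.

We introduce one unknown $\tau\in\zz_q$, and unknowns
\[ y_{D,\beta}(u,v)\in\zz_q \]
for all clauses $D$, all $\beta\in\mathcal{B}_D$, $u\in U$ and $v\in\zz_q$. They are subject to the following conditions over $\zz_q$.
\begin{enumerate}[(C1)]
\item For all $D$ and $u$ we have $\sum_{\beta}\sum_vy_{D,\beta}(u,v)=\tau$.
\item For all $u$ and $v$ the sum $\sum_\beta y_{D,\beta}(u,v)$ does not depend on $D$.
\item For all $D$, $\beta$ and $j=0,\ldots,4k$ the function
\[ u\mapsto\sum_vy_{D,\beta}(u,v)\,v^j \]
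agrees on $U$ with a polynomial $P_{D,\beta,j}\in\zz_q[X]$ of degree at most $j(n-1)$. Here $0^0=1$.
\item If $i\in D$ and $v\neq\beta(i)$, then $y_{D,\beta}(i,v)=0$.
\end{enumerate}
All these conditions are linear. For (C3) this holds because the polynomials of bounded degree restrict to a linear subspace of $\zz_q^U$. So a basis of the space of solutions can be computed in polynomial time.

To a solution we assign the word that starts with $\lceil q/4\rceil$ copies of $\tau$ and continues with $k$ copies of each $y_{D,\beta}(u,v)$. These words form the code $C$. Denoting by $|y|$ the integer sum of all the $y_{D,\beta}(u,v)$, we have
\begin{equation}\label{eq:size}
|c|=\lceil q/4\rceil\,\tau+k|y|.
\end{equation}
The length of $C$ is $\ell=\lceil q/4\rceil+7kmRq$, and its dimension is $\rho\leq1+7mRq$. Since $kmR\leq q/4$, we obtain $q\leq\ell\leq2q^2$ and $k(\rho+1)\leq2q^2$.

\textbf{Proof of (a).} Let $\sigma\in\{0,1\}^n$ satisfy $\varphi$. Let $f\in\zz_q[X]$ be the polynomial of degree at most $n-1$ with $f(i)=\sigma_i$ for $i=1,\ldots,n$. Put $\tau=1$ and
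\[ y_{D,\beta}(u,v)=\begin{cases}1,&\text{if }\beta=\sigma|_D\text{ and }v=f(u),\\0,&\text{otherwise.}\end{cases} \]
Conditions (C1), (C2) and (C4) are clear. In (C3) we take $P_{D,\beta,j}=f^j$ if $\beta=\sigma|_D$, and $P_{D,\beta,j}=0$ otherwise. The corresponding word has $c_1=1$, and by \eqref{eq:size}
\[ |c|=\lceil q/4\rceil+kmR\leq q/2+1\leq3q/4. \]

\textbf{Proof of (b).} Suppose that $c\in C$ is non-zero and $|c|<kq$. We are going to construct a satisfying assignment. From \eqref{eq:size} we get
\[ \tau<4k,\qquad|y|<q. \]
So every sum of distinct unknowns $y_{D,\beta}(u,v)$ is an integer between $0$ and $q-1$. It follows that (C1) and (C2) hold as equalities of integers. In particular $\tau\geq1$, because $\tau=0$ would force $c=0$. In the same way, the case $j=0$ of (C3) shows that the integer
\[ \tau_{D,\beta}=\sum_vy_{D,\beta}(u,v) \]
does not depend on $u$. By (C1) we have $\sum_\beta\tau_{D,\beta}=\tau$ for each clause $D$.

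\begin{lem}\label{lem:newton}
For all $D$ and $\beta$ there is a polynomial
\[ F_{D,\beta}(X,Y)=\sum_{j=0}^{\tau_{D,\beta}}(-1)^jE_j(X)\,Y^{\tau_{D,\beta}-j}\in\zz_q[X,Y] \]
with $E_0=1$ and $\deg E_j\leq j(n-1)$, such that for every $u\in U$
\[ F_{D,\beta}(u,Y)=\prod_{v\in\zz_q}(Y-v)^{y_{D,\beta}(u,v)}. \]
\end{lem}

\begin{proof}
Since $\tau_{D,\beta}<4k<q$, we can define the polynomials $E_j$ recursively by $E_0=1$ and
\[ jE_j=\sum_{r=1}^j(-1)^{r-1}E_{j-r}\,P_{D,\beta,r},\qquad1\leq j\leq\tau_{D,\beta}. \]
The bound on the degrees follows by induction. Fix $u\in U$ and consider the multiset in which each $v$ appears $y_{D,\beta}(u,v)$ times. It has $\tau_{D,\beta}$ elements, and by (C3) its $r$th power sum is $P_{D,\beta,r}(u)$. By Newton's identities, $E_j(u)$ is its $j$th elementary symmetric function. This is the required formula.
\end{proof}

For a clause $D$ put
\[ F_D=\prod_{\beta\in\mathcal{B}_D}F_{D,\beta}. \]
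This polynomial is monic of degree $\tau$ in $Y$, and its degree in $X$ is at most $\tau(n-1)<R$. By (C2) and Lemma \ref{lem:newton}, the specialization $F_D(u,Y)$ does not depend on $D$ for any of the $R$ points $u\in U$. Hence all the $F_D$ are equal to a single polynomial $F$.

Since $\tau\geq1$, the polynomial $F$ has an irreducible factor $H\in\zz_q[X,Y]$. As $F$ is monic in $Y$, we may assume that $H$ is monic in $Y$ as well, and then $H$ has positive degree in $Y$. By unique factorization, for every clause $D$ there is some $\beta_D\in\mathcal{B}_D$ such that $H$ divides $F_{D,\beta_D}$.

Now let $i\in D$. By (C4) and Lemma \ref{lem:newton}, the polynomial $F_{D,\beta_D}(i,Y)$ is a power of $Y-\beta_D(i)$. Its divisor $H(i,Y)$ is monic and not constant, so $\beta_D(i)$ is the only root of $H(i,Y)$. This description of $\beta_D(i)$ does not involve $D$. Therefore the assignments $\beta_D$ agree on common variables, and together they satisfy $\varphi$. Proposition \ref{prop:field} is proved.

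\subsection{A code with one generator}\label{subsec:cyclic}
In this subsection we prove Proposition \ref{prop:cyclic}. A word of $C$ is described by $\rho$ coefficients, and we store them in the digits of a single multiplier $s$. Then the entries of the word can be recovered only approximately, so we add further entries that control the errors. Encoding a combinatorial problem by the fractional parts of the multiples of one integer goes back at least to Lagarias's work on simultaneous approximation \cite{Lagarias}.

\textbf{The linear forms.} Let $G=(G_{ji})$ be the $\rho\times\ell$ generating matrix of $C$ from Proposition \ref{prop:field}, with entries in $\{0,\ldots,q-1\}$. Let $E$ be the smallest integer with
\begin{equation}\label{eq:E}
3^E>q(\rho+1).
\end{equation}
Consider the integral linear forms in $x_0,x_1,\ldots,x_\rho$ listed in Table \ref{table:forms}, each repeated the indicated number of times.

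\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Form & Range & Copies\\
\hline
I & $3^rx_0$ & $0\leq r\leq E$ & $4k$\\
\hline
II & $3^rqx_j-x_0$ & $0\leq r\leq E$, $1\leq j\leq\rho$ & $4k$\\
\hline
III & $x_0+\sum_{j=1}^\rho G_{ji}x_j$ & $1\leq i\leq\ell$ & $1$\\
\hline
IV & $-x_0+\sum_{j=1}^\rho(G_{j1}-q)x_j$ & & $4k$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The linear forms defining the generator.}
\label{table:forms}
\end{table}

If necessary, add one more copy of $x_0$ so that the total number $d$ of forms is odd. Denote the forms by $L_1=x_0,L_2,\ldots,L_d$. We have
\[ d\leq\ell+4k(\rho+1)(E+1)+4k+1=O(q^2\log q). \]

The types have different purposes. Types I and II force $x_0$ to be close to zero and $x_1,\ldots,x_\rho$ to be close to multiples of $1/q$. Type III then reproduces a word of $C$, and type IV prevents this word from being zero. To make this precise, suppose that
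\begin{equation}\label{eq:near}
qx_j=\gamma_j+\delta_j,\qquad\gamma_j\in\zz,\qquad0<x_0\leq\eta,\qquad x_0\leq\delta_j\leq\eta\qquad(1\leq j\leq\rho)
\end{equation}
for some $\eta\leq3^{-E}$. Let $c\in C$ be the word with $c_i\equiv\sum_j\gamma_jG_{ji}\pmod q$. Modulo $1$, the values of the forms of types III and IV are
\begin{equation}\label{eq:values}
\frac{c_i}{q}+\theta_i\qquad\text{and}\qquad\frac{c_1}{q}-\theta,
\end{equation}
respectively, where
\[ \theta_i=x_0+\sum_j\frac{G_{ji}}{q}\,\delta_j,\qquad\theta=x_0+\sum_j\Big(1-\frac{G_{j1}}{q}\Big)\delta_j. \]
By \eqref{eq:E}, these errors satisfy
\begin{equation}\label{eq:errors}
0<\theta_i,\ \theta\leq(\rho+1)\eta<1/q.
\end{equation}

\textbf{The generator.} Let $B$ be the smallest power of two with
\[ B\geq32\,qd(\rho+1)3^E, \]
and put $N_0=B^{\rho+2}$. This number has polynomially many digits. Given $N\geq N_0$, let $b_j$ be the even integer with
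\[ N/B^j-2<b_j\leq N/B^j\qquad(1\leq j\leq\rho), \]
and define
\[ a_i=L_i(1,b_1,\ldots,b_\rho)\qquad(1\leq i\leq d). \]
In particular $a_1=1$. Every form has an odd coefficient at $x_0$, so every $a_i$ is odd. Since $d$ is odd, so is their sum. The absolute values of the coefficients of each form add up to at most $q(\rho+1)3^E$, and hence
\[ \sum_{i=1}^d|a_i|\leq d\,q(\rho+1)3^E\cdot N/B<N. \]
An odd integer of absolute value less than $N$ is coprime to $N$ if $N$ is a prime or a power of two. This proves the coprimality statement. Finally, for an integer $s$ we have
\begin{equation}\label{eq:S}
S(s)=\sum_{i=1}^d\{L_i(x)\},\qquad\text{where }x_0=\frac sN\text{ and }x_j=\frac{sb_j}{N}.
\end{equation}

\textbf{Proof of (a).} Let $c\in C$ be a word with $c_1=1$ and $|c|\leq3q/4$. Choose $g_j\in\{0,\ldots,q-1\}$ such that $c_i\equiv\sum_jg_jG_{ji}\pmod q$ for all $i$. Let $s_j$ be the odd integer with
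\[ g_jB/q+1\leq s_j<g_jB/q+3. \]
Then $0<s_j<B$, because $B\geq3q$. Put
\[ s=\sum_{j=1}^\rho s_jB^{j-1}. \]
This is an odd integer with $0<s<B^\rho<N$, so it is coprime to $N$. Also $0<x_0<B^{-2}$.

Modulo $1$, the number $s/B^j$ equals $s_j/B$ plus the contribution of the lower digits, which lies in $[0,1/B)$. Therefore
\[ s/B^j\equiv g_j/q+\xi_j\pmod1\qquad\text{with }1/B\leq\xi_j<4/B. \]
By the choice of $b_j$ we have $0\leq s/B^j-x_j<2s/N<2B^{-2}$. It follows that $qx_j=\gamma_j+\delta_j$ with an integer $\gamma_j\equiv g_j\pmod q$ and
\[ x_0<q\,(B^{-1}-2B^{-2})<\delta_j<4q/B. \]
So \eqref{eq:near} holds with
\[ \eta=\frac{4q}{B}\leq\frac1{8d(\rho+1)3^E}, \]
and the associated word is $c$.

We can now estimate the sum \eqref{eq:S}. Modulo $1$, a form of type I or II takes the value $3^rx_0$ or $3^r\delta_j-x_0$, which lies in $[0,3^E\eta]$. By \eqref{eq:values} and \eqref{eq:errors}, the $i$th form of type III has fractional part at most $c_i/q+(\rho+1)\eta$. Since $c_1=1$, the form of type IV has fractional part $1/q-\theta<1/q$. Using $q\geq16k^2mn\geq96k$, we obtain
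\[ S(s)\leq\frac{|c|}{q}+\frac{4k}{q}+d(\rho+1)3^E\eta\leq\frac34+\frac1{24}+\frac18<1. \]

\textbf{Proof of (b).} Suppose that $\varphi$ is not satisfiable and that $S(s)<k$ for some $1\leq s\leq N-1$. Then $0<x_0<1$. Each form of type I, II or IV appears at least $4k$ times in \eqref{eq:S}, so its fractional part is less than $1/4$.

Consider the forms of type I. For $r=0$ we get $x_0<1/4$. If $3^rx_0<1/4$ and $r<E$, then $3^{r+1}x_0$ lies in $[0,1)$. It is thus equal to its fractional part, and so it is less than $1/4$. By induction,
\[ 0<x_0<3^{-E}/4<1/20. \]

Next, write $qx_j=\gamma_j+\delta_j$ with $\gamma_j\in\zz$ and $x_0\leq\delta_j<1+x_0$. The forms of type II take the values $3^r\delta_j-x_0$ modulo $1$. For $r=0$ this value lies in $[0,1)$, so $\delta_j<1/4+x_0$. Suppose that $3^r\delta_j<1/4+x_0$ for some $r<E$. Since $1/4+x_0<3/10$, the number $3^{r+1}\delta_j-x_0$ lies in $[0,1)$, and hence $3^{r+1}\delta_j<1/4+x_0$. By induction we get $\delta_j<3^{-E}$.

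We have shown that \eqref{eq:near} holds with $\eta=3^{-E}$. Let $c\in C$ be the associated word. By \eqref{eq:values} and \eqref{eq:errors}, the $i$th form of type III has fractional part $c_i/q+\theta_i$. Therefore
\[ |c|/q\leq S(s)<k, \]
and Proposition \ref{prop:field}(b) gives $c=0$. But then the form of type IV has fractional part $1-\theta>1-1/q>1/4$, a contradiction.

This completes the proof of Proposition \ref{prop:cyclic}, and with it the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{DKNS25}

\bibitem[AS24]{AS}
L.~Abend and M.~Schymura, \emph{The cyclicity rank of empty lattice simplices}, arXiv:2407.01179, 2024.

\bibitem[AKS04]{AKS}
M.~Agrawal, N.~Kayal and N.~Saxena, \emph{PRIMES is in P}, Ann. of Math. \textbf{160} (2004), 781--793.

\bibitem[Bar18]{Barman}
S.~Barman, \emph{Approximating Nash equilibria and dense subgraphs via an approximate version of Carath\'eodory's theorem}, SIAM J. Comput. \textbf{47} (2018), 960--981.

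\bibitem[Bar94]{Barvinok}
A.~Barvinok, \emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed}, Math. Oper. Res. \textbf{19} (1994), 769--779.

\bibitem[BH13]{BH}
V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb{C})$ and coding theory}, arXiv:1309.5312, 2013.

\bibitem[Bor97]{Borisov}
A.~Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[DKNS25]{DKNS}
J.~Doolittle, L.~Katth\"an, B.~Nill and F.~Santos, \emph{Empty simplices of large width}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[HZ00]{HZ}
C.~Haase and G.~M.~Ziegler, \emph{On the maximal width of empty lattice simplices}, European J. Combin. \textbf{21} (2000), 111--119.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

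\bibitem[IS21]{IS}
\'O.~Iglesias-Vali\~no and F.~Santos, \emph{The complete classification of empty lattice $4$-simplices}, Rev. Mat. Iberoam. \textbf{37} (2021), 2399--2432.

\bibitem[Kur24]{Kur}
V.~Kurylenko, \emph{Thin simplices via modular arithmetic}, arXiv preprint, 2024.

\bibitem[Lag85]{Lagarias}
J.~C.~Lagarias, \emph{The computational complexity of simultaneous Diophantine approximation problems}, SIAM J. Comput. \textbf{14} (1985), 196--209.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Ten advances in mathematics and theoretical computer science}, chapter on the closest vector problem, 2026.

\bibitem[Rei87]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Seb99]{Sebo}
A.~Seb\H{o}, \emph{An introduction to empty lattice simplices}, in: Integer Programming and Combinatorial Optimization, Lecture Notes in Comput. Sci. \textbf{1610}, Springer, 1999, 400--414.

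\bibitem[Whi64]{White}
G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
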